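# Sharp rates for ridge approximation of $W^{r,p}$ in $L^q$ when $p<q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geuchen, Salanevich, Schavemaker and Voigtlaender found the order of approximation of $W^{r,p}$ in $L^q$ by sums of $n$ $\ell$-variate ridge functions when $q\le p$. We treat $p<q$, for $r$ above an explicit threshold. In dimension $d\ge3$ we find the exact order for all $\ell,p,q$. For example, classical ridge functions approximate $W^{r,2}$ uniformly with error of order $n^{-r/(d-1)}$ for every $r>d/2$. In the plane, Besicovitch sets force an extra factor: for $2\le p<q\le\infty$ the exact order is $n^{-r}(\log n)^{1/p-1/q}$.

## 1. Introduction

Fix integers $1\le \ell<d$ and $r\ge1$, and put $k=d-\ell$. Let $B_\rho\subset\mathbb R^d$ be the ball of radius $\rho$ about $0$, and let $B=B_1$.

A *ridge function* on a ball is an integrable real function of the form $g(Ax)$ with $A\in\mathbb R^{\ell\times d}$. Equivalently, it depends only on the orthogonal projection $P_Ex$ onto some $\ell$-dimensional subspace $E$. Let $\mathcal R_n$ be the set of sums of $n$ ridge functions, and put
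$$\mathcal E_n=\sup_{\|f\|_{W^{r,p}(B)}\le1}\ \inf_{R\in\mathcal R_n}\|f-R\|_{L^q(B)}.$$
Implicit constants may depend on $d,\ell,r,p,q$.

### Previous results

For $\ell=1$ and $q\le p$, the order $n^{-r/(d-1)}$ is due to Maiorov [2, 4] and Gordon–Maiorov–Meyer–Reisner [3]. Geuchen, Salanevich, Schavemaker and Voigtlaender repaired a gap in [4] and treated all $\ell$. They proved [1, Theorems 1.1 and 1.2]
$$\mathcal E_n\gtrsim n^{-r/k}\quad\text{for all }p,q,\qquad\qquad \mathcal E_n\lesssim n^{-r/k}\quad\text{for }q\le p.\tag{1}$$

For $p<q$, their polynomial method gives only $\mathcal E_n\lesssim n^{-(r-d/p+d/q)/k}$. This differs from the lower bound by a power of $n$. To my knowledge, the only case with $p<q$ in which the order was known is $\ell=1$, $q=2$, due to Konovalov–Leviatan–Maiorov [5].

There are related results for networks whose activation is a power of the ReLU. Those of [6, 7] give the upper bound $n^{-r/d}$ for $\ell=1$, $p=2$, $q=\infty$ and suitable $r$. Wang [8] treats Besov classes with $p<1$, with error in Hilbert norms.

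### New results

Let $1\le p<q\le\infty$. We distinguish two cases.

* **Case A:** $2\ell<d$ or $d=2$. This includes $\ell=1$ in every dimension.
* **Case B:** $2\ell\ge d\ge3$.

Put
$$\alpha=\frac{r-d\left(\frac1p-\frac1{\min(q,2)}\right)_+}{d-\ell},\qquad 
r_0=\begin{cases}d/p-d/q,& q\le2,\\ d/p,& q>2,\ \text{Case A},\\ 5d/p,& q>2,\ \text{Case B}.\end{cases}$$

**Theorem 1.** *Let $p<q$ and $r>r_0$. If $d\ge3$ or $q\le2$, then $\mathcal E_n\asymp n^{-\alpha}$.*

**Theorem 2.** *Let $d=2$, $q>\max(p,2)$, $r>2/p$ and $n\ge2$.*

*(a) If $p\ge2$, then $\mathcal E_n\asymp n^{-r}(\log n)^{1/p-1/q}$.*

*(b) If $p<2$, then $n^{-\alpha}\lesssim\mathcal E_n\lesssim n^{-\alpha}(\log n)^{(1-1/p-1/q)_+}$. In particular, $\mathcal E_n\asymp n^{-\alpha}$ when $1/p+1/q\ge1$.*

The lower bound in (1) thus improves by a power of $n$ whenever $p<2$. The polynomial upper bound improves by a power of $n$ whenever $q>2$. For $d\ge3$ and large $r$, the error $\mathcal E_n$ has the order of the Kolmogorov width of dimension $n^{d/(d-\ell)}$, including in Kashin's range $q>2$ [9].

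Our approximants have continuous profiles. In [1, proof of Theorem 5.2] a smooth $\tau:\mathbb R^\ell\to\mathbb R$ is constructed whose translates are dense in the continuous functions on the unit ball of $\mathbb R^\ell$. Both theorems therefore hold for the networks $\sum_{j\le n}c_j\tau(A_jx+b_j)$, and no locally bounded measurable activation does better.

Two questions are left open: the range $r\le r_0$ when $q>2$, and the logarithm in Theorem 2(b) when $1/p+1/q<1$.

**Ideas used.** For $q>2$ we choose the subspaces at random, in a way that depends on $f$, following Maurey's empirical method. We then truncate and iterate, as in the construction of Kashin representations [10]. The $L^2$ and $L^4$ estimates in Section 2 are modelled on Córdoba [11] and Falconer [12]. Section 4 adapts the classical rank argument for the width of an octahedron. Section 5 uses the ridge polynomials of Logan–Shepp [13] and a Besicovitch set of Sawyer–Keich type [14, 15].

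## 2. A decomposition lemma

Write $\hat u(\xi)=\int u(x)e^{-2\pi ix\cdot\xi}dx$. Fix real radial Schwartz functions $\varphi_0,\varphi,\Phi$ as follows:

* $\hat\varphi_0$ equals $1$ on $B_1$ and $0$ outside $B_2$;
* $\hat\varphi(\xi)=\hat\varphi_0(\xi)-\hat\varphi_0(2\xi)$;
* $\hat\Phi$ equals $1$ on $\{1/2\le|\xi|\le2\}$ and is supported in $\Omega=\{1/4\le|\xi|\le4\}$.

Thus $\varphi*\Phi=\varphi$. The notation $O(\rho^{-\infty})$ means $O(\rho^{-a})$ for every $a$.

Let $dE$ be the invariant probability measure on the $\ell$-dimensional subspaces of $\mathbb R^d$. We use the linear Blaschke–Petkantschin formulas [16, §7.2]:
$$\int\!\!\int_E U(\xi)\,d\xi\,dE=c_1\int_{\mathbb R^d}U(\xi)|\xi|^{-k}d\xi,\tag{2}$$
$$\int\!\!\int_{E\times E}U(\xi,\eta)\,d\xi\, d\eta\,dE=c_2\int_{\mathbb R^{2d}}U(\xi,\eta)|\xi\wedge\eta|^{-k}d\xi\, d\eta\qquad(\ell\ge2).\tag{3}$$

Given $n\ge 1$ and $\rho>0$, put
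$$s=n^{1/k},\qquad\lambda=\rho/s,\qquad L=\begin{cases}1+\log n,&d=2,\\1,&d\ge3.\end{cases}$$
In Case A fix any $\gamma>d/2$, on which constants may depend. In Case B let $\gamma=5d/2$. Functions in $L^2(B_\rho)$ are extended by zero.

**Lemma 3.** *There is a constant $\rho_0$ with the following property. If $\rho\ge\max(s,\rho_0)$ and $\|F\|_{L^2(B_\rho)}\le1$, then*
$$F=R+b+h+(u-\Phi*u)\quad\text{on }B_\rho .$$
*Here $R$ is a sum of at most $(d+2)n$ ridge functions in $L^2(B_\rho)$, and $b,h,u\in L^2(B_\rho)$ satisfy*
$$\|u\|_2\le1,\qquad\|h\|_2\le\tfrac12,\qquad\|b\|_2\lesssim\lambda^\gamma,\qquad\|b\|_\infty\lesssim\lambda^\gamma(L\rho^{-d})^{1/2}.$$

### 2.1 Proof in Case A

Take $u=F$. It remains to decompose $f=\Phi*F$.

**Sampling.** Define the real ridge functions
$$g_E(x)=c_1^{-1}\int_E|\xi|^k\hat f(\xi)e^{2\pi ix\cdot\xi}d\xi,\qquad\text{and put}\quad w(E)=\|g_E\|_{L^2(E)}^2 .$$
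By (2) and Plancherel's theorem, $f=\int g_E\,dE$ and $\int w\,dE\lesssim1$. By Cauchy–Schwarz, $\|g_E\|_\infty\lesssim w(E)^{1/2}$.

Draw $E$ with density $\mu=(1+w)/\int(1+w)\,dE$, and let $X=g_E/\mu(E)$. Then $\mathbb EX=f$ and $\|X\|_\infty\lesssim1$. For independent copies $X_1,\dots,X_n$, put
$$R=\frac1n\sum_jX_j,\qquad Z=f-R,\qquad\sigma(x)=\mathbb EX(x)^2=\int\frac{g_E(x)^2}{\mu(E)}\,dE.$$
We have $\mathbb EZ(x)^2\le\sigma(x)/n$.

**The variance is rarely large.** As a function on $E$, the integrand $g_E^2/\mu(E)$ has $L^1$ norm $O(1)$ and spectrum in $\{|\eta|\le8\}$. Fubini's theorem and (2) give
$$\frac1n\int_{B_\rho}\sigma\lesssim\lambda^k,\qquad\qquad|\hat\sigma(\eta)|\lesssim|\eta|^{-k}\mathbf 1_{|\eta|\le8}.\tag{4}$$

Let $K\ge1$ be a constant to be chosen. Split $\sigma=\sigma_0+\sigma_1$ into its frequencies below and above $a=KL/s$. By (4), with constants independent of $K$,
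$$\|\sigma_0\|_\infty\le C_0a^\ell,\qquad\|\sigma_1\|_2^2\lesssim\int_{a<|\eta|\le8}|\eta|^{-2k}d\eta\lesssim La^{d-2k}.$$
The last step uses that either $2k>d$ or $d=2k=2$.

Let $S=\{\sigma>2C_0a^\ell\}$. On $S$ we have $\sigma\le2|\sigma_1|$, and hence $\sigma\lesssim a^{-\ell}\sigma_1^2$. Therefore
$$\frac1n\int_S\sigma\lesssim\frac{La^{-k}}n\le\frac1K.\tag{5}$$
Outside $S$ we have $\sigma/n\le C_KLs^{-d}$, since $L^\ell=L$.

**Truncation.** Choose an even $m\ge4$ with $(m-2)(\gamma-d/2)\ge k$. For independent centred random variables $Y_j$, Rosenthal's inequality [17] states that
$$\mathbb E\Big|\sum Y_j\Big|^m\le C_m\Big[\Big(\sum\mathbb EY_j^2\Big)^{m/2}+\sum\mathbb E|Y_j|^m\Big].$$
Since $n^{-2}\le s^{-d}$, for $x\notin S$ this gives
$$\mathbb E|Z(x)|^m\lesssim(\sigma/n)^{m/2}+n^{1-m}\sigma\le C_K'\,\frac{\sigma}{n}\,(Ls^{-d})^{(m-2)/2}.$$

For a constant $K'$ put
$$t=K'\lambda^{\gamma-d/2}(Ls^{-d})^{1/2}=K'\lambda^\gamma(L\rho^{-d})^{1/2}.$$
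On $B_\rho$ let $b=Z\mathbf 1_{|Z|\le t}$ and $h=Z-b$. We use (5) on $S$. Off $S$ we use $h^2\le t^{2-m}|Z|^m$ and (4). This yields
$$\mathbb E\|h\|_2^2\le C/K+C_K''(K')^{2-m}\le\tfrac1{16},$$
if first $K$ and then $K'$ are chosen large. Also $\mathbb E\|b\|_2^2\le C\lambda^k$ by (4).

By Markov's inequality, some realization has both $\|h\|_2\le1/2$ and $\|b\|_2\lesssim\lambda^{k/2}\le\lambda^\gamma$. ∎

### 2.2 Proof in Case B

Here $\ell\ge2$ and $k\le d/2$. We first remove the subspaces that carry too much energy, and then sample several times in succession. Write $\angle(\xi,\eta)=|\xi\wedge\eta|/(|\xi||\eta|)$.

**Step 1: removing heavy subspaces.** Let $\Pi_E$ be the orthogonal projection of $L^2(B_\rho)$ onto the functions of $P_Ex$. Start with $u=F$. As long as some $E$ has $\|\Pi_Eu\|_2^2>1/n$, replace $u$ by $u-\Pi_Eu$. This stops after at most $n$ steps, with $F-u\in\mathcal R_n$ and $\|u\|_2\le1$.

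The operator $\Pi_E$ averages over the sections of $B_\rho$ parallel to $E^\perp$, and these have volume $O(\rho^k)$. So for every $E$,
$$\int_E|\hat u|^2=\int_E\Big|\int_{y+E^\perp}u\Big|^2dy\lesssim\rho^k\|\Pi_Eu\|_2^2\le\lambda^k.$$
Since $\angle^{-1}\le\angle^{-k}$, formulas (3) and (2) give
$$\iint_{\Omega^2}\frac{|\hat u(\xi)|^2|\hat u(\eta)|^2}{\angle(\xi,\eta)}\,d\xi\, d\eta\lesssim\int\Big(\int_{E\cap\Omega}|\hat u|^2\Big)^2dE\lesssim\lambda^k.\tag{6}$$
It remains to decompose $\Phi*u$.

**Step 2: repeated sampling.** Let $J=\lfloor d/k\rfloor+1$ and $\rho_i=4^i\rho$. Fix a smooth radial function $\kappa$ on $\mathbb R^k$ that equals $1$ for $|y|\le1$ and $0$ for $|y|\ge2$. For $1\le i\le J$ define
$$T_{E,i}g(x)=\int_{E^\perp}g(x-y)\kappa(y/\rho_i)\,dy.$$
Its Fourier multiplier is $Y_{E,i}(\xi)=\rho_i^k\hat\kappa(\rho_iP_{E^\perp}\xi)=O(\rho^k)$. If $g$ is supported in $B_{\rho_i-\rho}$, then $T_{E,i}g$ is a ridge function on $B_\rho$.

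Let $E$ have law $dE$. The projection to $\mathbb R^k$ of a uniform unit vector in $\mathbb R^d$ has density $c_3(1-|z|^2)^{(\ell-2)/2}\mathbf 1_{|z|<1}$, which is bounded and smooth near $0$. The function $\hat\kappa$ has integral $1$, and all its higher moments vanish. Taylor's formula therefore gives
$$\mathbb EY_{E,i}(\xi)=c_3|\xi|^{-k}+O(\rho^{-\infty})\qquad(\xi\in\Omega).$$

Fix a real radial Schwartz function $\zeta$ with $\hat\zeta=|\xi|^k/c_3$ on $\Omega$. Put $\zeta^\flat=\zeta\mathbf 1_{B_\rho}$ and $\Phi^\flat=\Phi\mathbf 1_{B_\rho}$. With independent subspaces $E_{ij}$ of law $dE$, set
$$v_0=\Phi^\flat*u,\qquad v_i=v_{i-1}-\frac1n\sum_{j=1}^nT_{E_{ij},i}(\zeta^\flat*v_{i-1})\quad(1\le i\le J).$$
By induction, $v_{i-1}$ is supported in $B_{\rho_i-2\rho}$. Hence $v_0-v_J$ is a sum of $Jn$ bounded ridge functions on $B_\rho$.

Define the real function $v$ by
$$\hat v=\hat u\,\hat\Phi\,\hat\zeta^J\prod_{i=1}^JM_i,\qquad M_i=\frac1n\sum_{j=1}^n\big(\mathbb EY_{E,i}-Y_{E_{ij},i}\big).$$
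To pass from $\hat v_J$ to $\hat v$, replace $\Phi^\flat,\zeta^\flat$ by $\Phi,\zeta$, and then replace $1$ by $\hat\zeta\,\mathbb EY_{E,i}$ on $\Omega$. Each replacement changes one multiplier by $O(\rho^{-\infty})$, and all the multipliers are $O(\rho^k)$. So for $\rho\ge\rho_0$ and every realization,
$$\|\Phi*u-v_0\|_2+\|v_J-v\|_2\le\tfrac14.\tag{7}$$

**Step 3: correlations.** For $\xi,\eta\in\Omega$ and $a,a'>0$,
$$\mathbb P(|P_{E^\perp}\xi|\le a)\lesssim a^k,\qquad \mathbb P(|P_{E^\perp}\xi|\le a,\ |P_{E^\perp}\eta|\le a')\lesssim(aa')^k\angle(\xi,\eta)^{-k}.$$
To see this, realize $E$ as the kernel of a standard Gaussian $k\times d$ matrix $G$. By rotation invariance, conditioning on $\|G\|\le1$ does not change the law of $E$. On that event $|G\xi|\le|P_{E^\perp}\xi|$, and likewise for $\eta$. Finally, the densities of $G\xi$ and $(G\xi,G\eta)$ are $O(1)$ and $O(|\xi\wedge\eta|^{-k})$ respectively.

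Since $|\hat\kappa(z)|\lesssim\sum_{j\ge0}2^{-j(k+1)}\mathbf 1_{|z|\le2^j}$, it follows that
$$\mathbb E|Y_{E,i}(\xi)|\lesssim1,\qquad \mathbb E|Y_{E,i}(\xi)Y_{E,i}(\eta)|\lesssim\min\big(\rho^k,\angle(\xi,\eta)^{-k}\big).$$
Thus the centred variable $Z=\mathbb EY_{E,i}-Y_{E,i}$ satisfies
$$|Z|\lesssim\rho^k,\qquad\mathbb E|Z(\xi)Z(\eta)|\lesssim\rho^k\big(1+\rho\angle(\xi,\eta)\big)^{-k}.$$

For $\xi_1,\dots,\xi_4\in\Omega$, take the larger of the two values of $\angle$ in each of the three pairings of these vectors. Let $\Delta$ be the smallest of the three resulting numbers. Then every pairing contains a pair with $\angle\ge\Delta$.

In the expansion of $\mathbb E\prod_aM_i(\xi_a)$, a term survives only if its four sample indices are all equal or are equal in pairs. Hence
$$\Big|\mathbb E\prod_{a=1}^4M_i(\xi_a)\Big|\lesssim\Big(\frac{\rho^{3k}}{n^3}+\frac{\rho^{2k}}{n^2}\Big)(1+\rho\Delta)^{-k}\lesssim\lambda^{3k}(1+\rho\Delta)^{-k}.$$

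**Step 4: the fourth moment.** Let $\Sigma$ be the set of quadruples in $\Omega^4$ with sum zero, with the measure $d\xi_1d\xi_2d\xi_3$. The $M_i$ are independent, so
$$\mathbb E\|v\|_4^4\lesssim\lambda^{3kJ}\int_\Sigma(1+\rho\Delta)^{-kJ}\prod_a|\hat u(\xi_a)|.$$
We claim that for every $\delta>0$,
$$\int_{\Sigma\cap\{\Delta\le\delta\}}\prod_a|\hat u(\xi_a)|\lesssim\delta^d\lambda^k.\tag{8}$$

By symmetry it suffices to treat the region where $\angle(\xi_1,\xi_2)\le\delta$ and $\angle(\xi_3,\xi_4)\le\delta$. By the inequality $2xy\le x^2+y^2$ and symmetry, we may replace the integrand there by $|\hat u(\xi_1)\hat u(\xi_3)|^2$.

Fix $\xi_1,\xi_3$. The vector $\xi_1+\xi_2=-\xi_3-\xi_4$ lies within $4\delta$ of both lines $\mathbb R\xi_1$ and $\mathbb R\xi_3$. This confines $\xi_2$ to a set of volume $O(\delta^d/\angle(\xi_1,\xi_3))$. So (8) follows from (6).

Now sum (8) over $\delta=2^j/\rho$, $j\ge0$. Since $kJ>d$ and $3kJ+k\le3d+4k\le5d$, we get
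$$\mathbb E\|v\|_4^4\lesssim\lambda^{5d}\rho^{-d}.$$
Fix a realization with this bound, and put $t=4\|v\|_4^2\lesssim\lambda^\gamma\rho^{-d/2}$. Then $\|v\mathbf 1_{|v|>t}\|_2\le1/4$. On $B_\rho$ take
$$R=(F-u)+(v_0-v_J),\qquad b=v\mathbf 1_{|v|\le t},\qquad h=(\Phi*u-v_0)+(v_J-v)+v\mathbf 1_{|v|>t}.$$
By (7), $\|h\|_2\le1/2$. Also $\|b\|_2\lesssim\rho^{d/2}t\lesssim\lambda^\gamma$. ∎

## 3. Upper bounds

Put $\bar p=\max(p,2)$. Let $\beta=1/p-1/q$ if $p\ge2$, and $\beta=(1-1/p-1/q)_+$ if $p<2$. Let $q'$ be the exponent conjugate to $q$.

**Proposition 4.** *Let $q>\bar p$, $\rho\ge\max(s,\rho_0)$ and $\|F\|_{L^p(\mathbb R^d)}\le1$. If $p<2$, assume also that $\|F\|_\infty\le1$. Then there is $R\in\mathcal R_{Cn}$ with continuous profiles such that*
$$\|\varphi*F-R\|_{L^q(B_{\rho/2})}\lesssim\lambda^{2\gamma/\bar p}\,\rho^{-d(1/\bar p-1/q)}\,L^\beta .$$

*Proof.* Errors of size $O(\rho^{-\infty})$ are acceptable, so we may assume that $F$ is supported in $B_\rho$.

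**The case $p=2$.** Apply Lemma 3 to $F$, then to twice the remainder $h$, and so on for $n$ steps. At step $i$ use $\lceil n/i^2\rceil$ in place of $n$. These numbers sum to at most $3n$.

At step $i$, the parameter $\lambda$ increases by a factor at most $i^2$, while the output carries the weight $2^{1-i}$. Adding up, we obtain on $B_\rho$
$$F=R'+b+h+(u-\Phi*u),\qquad \|u\|_2\le2,\quad\|h\|_2\le2^{-n}.$$
Here $R'$ is a sum of $O(n)$ ridge functions in $L^2(B_\rho)$, and $b$ obeys the bounds of Lemma 3. In particular,
$$\|b\|_q\lesssim\lambda^\gamma(L\rho^{-d})^{1/2-1/q}.\tag{9}$$

Convolve this identity with $\varphi^\flat=\varphi\mathbf 1_{B_{\rho/2}}$ and restrict to $B_{\rho/2}$. There, $R=\varphi^\flat*R'$ is a sum of $O(n)$ continuous ridge functions. The remaining terms are estimated as follows.

* Both $(\varphi-\varphi^\flat)*F$ and $\varphi^\flat*(u-\Phi*u)=(\varphi^\flat-\varphi)*(u-\Phi*u)$ are $O(\rho^{-\infty})$.
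* By Young's inequality, $\|\varphi^\flat*(b+h)\|_q\lesssim\|b\|_q+2^{-n}$.

The right side of (9) is at least $s^{-d/2}\gtrsim2^{-n}$. This proves the case $p=2$.

In the other cases, write $F_1=F\mathbf 1_{|F|>H}$ and $F_2=F-F_1$ for a level $H$ to be chosen.

**The case $p>2$.** Take $H^p=\lambda^{2\gamma}L\rho^{-d}$. Then $\|F_1\|_2\le H^{1-p/2}$ and $\|F_2\|_q\le H^{1-p/q}$. Approximate $\varphi*F_1$ by the case $p=2$, and $\varphi*F_2$ by zero. Both errors are $O\big(H(L\rho^{-d})^{-1/q}\big)$, as required.

**The case $p<2$.** If $d\ge3$, the case $p=2$ applies directly, because $\|F\|_2\le1$.

Let $d=2$ and write $e_\theta=(\cos\theta,\sin\theta)$. By polar coordinates,
$$\varphi(x)=\frac1{2\pi}\int_0^{2\pi}g(e_\theta\cdot x)\,d\theta,\qquad \hat g(t)=\pi|t|\hat\varphi(te_0).$$
Let $\tilde\varphi(x)=\frac1n\sum_{j=1}^ng(e_{2\pi j/n}\cdot x)$. The function $\theta\mapsto g(e_\theta\cdot x)$ has total variation at most $2\|g'\|_1$. Hence $\|\varphi-\tilde\varphi\|_\infty\lesssim1/n$.

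Fix $\chi\in C_c^\infty$ equal to $1$ on $B_2$, and put $D=(\varphi-\tilde\varphi)\chi(\cdot/\rho)$. The Fourier transform of $\tilde\varphi$ is a measure carried by equally spaced radial segments in $\Omega$, with linear density $O(1/n)$. Its total variation on any disc of radius $a$ is $O(a^2+a/n)$. Convolving with $\rho^2\hat\chi(\rho\,\cdot)$ gives $\|\hat D\|_\infty\lesssim1+\rho/n\lesssim\lambda$. By Riesz–Thorin,
$$\|\varphi*F_1-\tilde\varphi*F_1\|_{L^q(B_\rho)}\le\|D*F_1\|_q\lesssim\lambda\rho^{-(1-2/q)}\|F_1\|_{q'}.$$
Moreover, $\tilde\varphi*F_1$ is a sum of $n$ smooth ridge functions.

Take $H=L^{-1/p}$. Then $\|F_1\|_{q'}\le L^\beta$ and $\|F_2\|_2\le L^{1/2-1/p}$. Applying the case $p=2$ to $F_2$ finishes the proof. ∎

**Proof of the upper bounds in Theorems 1 and 2.** We may take $n$ large and use $O(n)$ ridge functions. Extend $f$ so that $\|f\|_{W^{r,p}(\mathbb R^d)}\lesssim1$. With the notation $g_{[N]}=N^dg(N\,\cdot)$, we have
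$$f=(\varphi_0)_{[s]}*f+\sum_{j\ge1}f_j,\qquad f_j=\varphi_{[N_j]}*f,\quad N_j=2^js.$$
All moments of $\Phi$ vanish, so $\|\Phi_{[N]}*f\|_p\lesssim N^{-r}$. By Young's inequality,
$$\|f_j\|_q\lesssim N_j^{-r+d/p-d/q}.\tag{10}$$

The term $(\varphi_0)_{[s]}*f$ has spectrum in $B_{2s}$ and supremum $O(s^d)$. Let $m=\lceil8\pi es\rceil$. By Bernstein's inequality, its Taylor polynomial of degree $m-1$ approximates it on $B$ within $O(s^d(4\pi s)^m/m!)=O(s^d2^{-m})$. Every polynomial of degree at most $m$ is a sum of $\binom{m+k}k=O(n)$ polynomial ridge functions [1, Proposition 4.1].

If $q\le2$, then (10) gives $\sum_j\|f_j\|_q\lesssim n^{-\alpha}$, and we are done.

Let $q>2$. Since $r>r_0$, we can choose $\gamma$ with $r>2\gamma/p$. As $2\gamma>d$, this gives
$$k\alpha=r-d/p+d/\bar p>2\gamma/\bar p.$$
By (10), the terms with $j>n$ have an exponentially small sum, and we discard them.

For $j\le n$ write $f_j(x)=(\varphi*F_j)(N_jx)$, where $F_j=(\Phi_{[N_j]}*f)(\cdot/N_j)$. The spectrum of $F_j$ lies in $\Omega$, so $\|F_j\|_\infty\lesssim\|F_j\|_p\lesssim N_j^{d/p-r}$.

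Apply Proposition 4 to $F_j$, with $\rho=2N_j$ and with $\lceil n/j^2\rceil$ in place of $n$, and rescale. This uses $O(n)$ ridge functions in total. The total error in $L^q(B)$ is
$$\lesssim\sum_{j\ge1}N_j^{-k\alpha}(2^jj^2)^{2\gamma/\bar p}L^\beta\lesssim n^{-\alpha}L^\beta.\qquad∎$$

## 4. The lower bound $\mathcal E_n\gtrsim n^{-\alpha}$

For $p\ge2$ this is (1). For $p<2$, Hölder's inequality reduces the claim to the case $p<q\le2$. We show that a single bump is hard to approximate.

Fix $\phi\in C_c^\infty(B)$ with $\phi\ge0$ and $\int\phi=1$. For a large odd integer $N$ put
$$f=N^d\phi(N\,\cdot),\qquad P(x)=\prod_{i=1}^d\Big(\frac{T_N(x_i)}{Nx_i}\Big)^2,$$
where $T_N$ is the Chebyshev polynomial. Then $P$ is a polynomial of degree less than $2dN$. Since $|T_N(t)|=|\sin(N\arcsin t)|$,
$$0\le P(x)\le\prod_i\min\big(1,(Nx_i)^{-2}\big)\ \text{ on }[-1,1]^d,\qquad P\gtrsim1\ \text{ on }B_{1/N}.\tag{11}$$

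Let $\Gamma=(H/N)\mathbb Z^d\cap B_{1/4}$, where $H$ is a large constant. Given $R\in\mathcal R_n$, define two matrices indexed by $z,y\in\Gamma$:
$$A_{zy}=\int_{B_{1/2}}f(x-z)P(x-y)\,dx,\qquad A'_{zy}=\int_{B_{1/2}}R(x-z)P(x-y)\,dx.$$

**$A$ is bounded below.** By (11), the diagonal entries of $A$ are bounded below by a positive constant, and its off-diagonal row and column sums are $O(H^{-2})$. Fix $H$ so large that $|Av|\gtrsim|v|$ for all vectors $v$. Note that $|\Gamma|\asymp N^d$.

**$A'$ has small rank.** Let $w\in E\cap B_{1/2}$. The integral of a polynomial of degree at most $m$ over $B_{1/2}\cap(w+E^\perp)$ equals $(\frac14-|w|^2)^{k/2}$ times a polynomial in $w$ of degree at most $m$. This is seen by integrating monomials in coordinates adapted to $E$.

Consequently each summand of $R$ contributes to $A'$ a matrix of rank at most $\binom{2dN+\ell}{\ell}$. So $\operatorname{rank}A'\lesssim nN^\ell$. Choose $N\asymp n^{1/k}$, independently of $R$, so that $\operatorname{rank}A'\le|\Gamma|/2$.

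**Conclusion.** Testing on an orthonormal basis of $\ker A'$ gives $\|A-A'\|_{\rm HS}^2\gtrsim|\Gamma|$. So some row of $A-A'$ has $\ell^2$ norm $\gtrsim1$. Since $q\le2$, its $\ell^q$ norm is also $\gtrsim1$.

By (11), the map $g\mapsto\big(\int_{B_{1/2}}g(x)P(x-y)dx\big)_{y\in\Gamma}$ has norm $O(1)$ from $L^1$ to $\ell^1$, and norm $O(N^{-d})$ from $L^\infty$ to $\ell^\infty$. Its norm from $L^q$ to $\ell^q$ is therefore $O(N^{d/q-d})$. Hence
$$\|f-R\|_{L^q(B)}\gtrsim N^{d-d/q}.$$
Since $\|f\|_{W^{r,p}}\lesssim N^{r+d-d/p}$, we conclude that $\mathcal E_n\gtrsim N^{-r+d/p-d/q}\asymp n^{-\alpha}$.

This completes the proofs of Theorems 1 and 2(b). ∎

## 5. The logarithm in the plane

It remains to prove the lower bound in Theorem 2(a). Since $\mathcal E_n$ is nonincreasing, we may take $n$ large. Let $N=C_1n$, where $C_1$ is a large integer constant, and put
$$M=\lfloor N^{1/4}\rfloor,\qquad J=\lfloor\tfrac12\log_2M\rfloor\asymp L,\qquad\delta=2^{-J}\ge M^{-1/2}.$$

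### 5.1 A Besicovitch family of lines

Let $y_j=-1+2j/J$. For $a\in[0,1)$ with binary digits $\epsilon_j$, put $c(a)=\sum_{j=1}^J\epsilon_j2^{-j}y_j$ and
$$\Lambda_a=\{x:\ 4x_1+ax_2=2+c(a)\}.$$
Let $K_t$ be the set of points of $B$ within distance $t$ of $\bigcup_a(\Lambda_a\cup-\Lambda_a)$.

For $x_2\in[y_{i-1},y_i]$ we have
$$ax_2-c(a)=\sum_{j\le i}\epsilon_j2^{-j}(x_2-y_j)+O(2^{-i}/J+\delta).$$
So the horizontal section of $K_{3\delta}$ at height $x_2$ is covered by $2^{i+1}$ intervals of length $O(2^{-i}/J+\delta)$. Integrating in $x_2$ gives
$$|K_{3\delta}|\lesssim\frac1J\sum_{i=1}^J\Big(\frac1J+2^{i-J}\Big)\lesssim\frac1L.\tag{12}$$

### 5.2 Annihilators concentrated on $K_\delta$

**Lemma 5.** *There is a polynomial $f$ with $\|f\|_{L^2(B)}=1$ and $\|f\|_{W^{j,2}(B)}\lesssim N^j$ for $j=1,2$ that has the following property. For any $2n$ directions there is a polynomial $\psi$, orthogonal on $B$ to all ridge functions with these directions, such that*
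$$\|f-\psi\|_{L^2(B)}\le\tfrac14,\qquad|\psi|\le1/N\ \text{ on }B\setminus K_\delta .$$

*Proof.* The implicit constants in this proof do not depend on $C_1$. Norms on the circle refer to the measure $d\theta/2\pi$. Put
$$\Psi[W,G](x)=\frac1{2\pi}\int_0^{2\pi}W(\theta)G(e_\theta\cdot x)\,d\theta,\qquad\|G\|_*^2=\int_{-1}^1G(t)^2\sqrt{1-t^2}\,dt .$$

**Orthogonality.** Let $U_m=T_{m+1}'/(m+1)$ be the Chebyshev polynomials of the second kind. They are orthogonal for $\|\cdot\|_*$, with $\|U_m\|_*^2=\pi/2$. The integral of $U_m(e_\theta\cdot x)$ over the chord $\{e_\omega\cdot x=t\}$ of $B$ equals
$$\frac2{m+1}\sqrt{1-t^2}\,U_m(t)\,U_m(\cos(\theta-\omega)).$$
This identity from [13] follows by integrating $T_{m+1}'$ between $\cos(\arccos t\pm(\theta-\omega))$.

Convolution with $U_m(\cos\theta)$ is the orthogonal projection $\Pi_m$ onto the span of the $e^{ij\theta}$ with $|j|\le m$ and $j\equiv m\pmod 2$. Hence
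$$\int_B\Psi[W,U_m](x)\,g(e_\omega\cdot x)\,dx=\frac{2\,(\Pi_mW)(\omega)}{m+1}\int_{-1}^1g\,U_m\sqrt{1-t^2}\,dt,\tag{13}$$
$$\big\langle\Psi[W,U_m],\Psi[\tilde W,U_{m'}]\big\rangle_{L^2(B)}=\frac{\pi}{m+1}\mathbf 1_{m=m'}\langle\Pi_mW,\tilde W\rangle.\tag{14}$$

**Construction of $f$.** For $0\le i<M$ write $\Lambda_{i/M}=\{e_{\theta_i}\cdot x=t_i\}$. Here $\theta_i=\arctan\frac{i}{4M}$ and $t_i\in[\frac15,\frac34]$. Put $m_i=2N+20M^2i$ and
$$W_i(\theta)=\cos^{2M^2}(\theta-\theta_i),\qquad Q_i(t)=\big(1-(t^2-t_i^2)^2\big)^{M^2},\qquad G_i=(1-t^2)^2\,T_{m_i}Q_i .$$
For all $\theta$ and all $|t|\le1$,
$$0\le W_i(\theta)\le e^{-M^2\operatorname{dist}(\theta-\theta_i,\pi\mathbb Z)^2},\qquad0\le Q_i(t)\le e^{-M^2(|t|-t_i)^2/25}.\tag{15}$$
These two functions are $\gtrsim1$ within distance $1/M$ of $\theta_i$ and $t_i$ respectively. Also, $T_{m_i}^2$ has mean $\gtrsim1$ on $[t_i-1/M,t_i+1/M]$. Therefore
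$$\sum_iW_i^2\lesssim1,\qquad\|W_i\|_2^2\asymp\|G_i\|_*^2\asymp1/M.$$

Recall the identities
$$(1-t^2)T_m'=\tfrac m2(T_{m-1}-T_{m+1}),\qquad(1-t^2)T_m''=tT_m'-m^2T_m,$$
$$2tT_m=T_{m+1}+T_{m-1},\qquad 2T_m=U_m-U_{m-2}.$$
They show that $G_i,G_i',G_i''$ are combinations of the $U_m$ with $|m-m_i|\le4M^2+7$. These ranges of $m$ are disjoint for different $i$, and they lie in $[3N/2,3N]$.

For $j=1,2$ we have $|Q_i^{(j)}|\lesssim M^{2j}\le N^jM^{-1/2}$ on $[-1,1]$. Together with $\|Q_i\|_*\lesssim M^{-1/2}$, the first two identities then give $\|G_i^{(j)}\|_*\lesssim N^jM^{-1/2}$.

Each $G_i$ is even, so only even $m$ occur in it. For these $m$ we have $\Pi_mW=W$ whenever $W$ is a $\pi$-periodic trigonometric polynomial of degree at most $3N/2$. So for any such polynomials $V_i$, formula (14) gives
$$\Big\|\sum_i\Psi[V_i,G_i]\Big\|_{L^2(B)}^2\asymp\frac1{NM}\sum_i\|V_i\|_2^2.\tag{16}$$

Define $f=c_N\sum_i\Psi[W_i,G_i]$, where $c_N\asymp\sqrt{NM}$ is chosen to make $\|f\|_{L^2(B)}=1$. For a multi-index $\nu$ we have $\partial^\nu\Psi[W,G]=\Psi[e_\theta^\nu W,G^{(|\nu|)}]$. By (14), $\|f\|_{W^{j,2}(B)}\lesssim N^j$ for $j=1,2$.

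**Construction of $\psi$.** Let $\omega_1,\dots,\omega_{2n}$ be the angles of the given directions. In the span of the orthonormal system $\{e^{2ij\theta}:0\le j\le N/2\}$, the functions vanishing at these angles form a subspace of codimension at most $2n$.

The squared distances from the basis vectors to this subspace sum to its codimension. So some $e^{2ij\theta}$ is at squared distance at most $4n/N$ from an element of the subspace. Multiply that element by $e^{-2ij\theta}$ and take the real part. This gives a real $\pi$-periodic trigonometric polynomial $V$ of degree at most $N$ with
$$V(\omega_1)=\dots=V(\omega_{2n})=0,\qquad\|1-V\|_2^2\le4/C_1.$$

Put $\psi=c_N\sum_i\Psi[VW_i,G_i]$. The required orthogonality follows from (13). By (16) and $\sum_i W_i^2\lesssim1$, we have $\|f-\psi\|_{L^2(B)}^2\lesssim1/C_1$. Fix $C_1$ so that this is at most $1/16$.

Finally, let $x\in B\setminus K_\delta$. Then $\big||e_{\theta_i}\cdot x|-t_i\big|>\delta$ for all $i$. So for every $\theta$, either $\operatorname{dist}(\theta-\theta_i,\pi\mathbb Z)\ge\delta/2$ or $\big||e_\theta\cdot x|-t_i\big|\ge\delta/2$. By (15), for large $n$,
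$$|\psi(x)|\le c_NM\|V\|_1e^{-M/100}\le1/N.\qquad∎$$

### 5.3 Proof of the lower bound in Theorem 2(a)

Take $f$ from Lemma 5. Extend $f|_B$ to $\mathbb R^2$ by an operator bounded on both $W^{1,2}$ and $W^{2,2}$.

We first reduce the height of $f$ by subtracting ridge functions. Apply the upper bound already proved, with $(r,p,q)=(2,2,\infty)$, on the disc $B_2$. It gives $R_0\in\mathcal R_n$ with
$$\|f-R_0\|_{L^\infty(B_2)}\lesssim N^2n^{-2}L^{1/2}\lesssim L^{1/2}.$$

Let $\eta$ be a standard mollifier of radius $\varepsilon/N$. Since $\|\nabla f\|_2\lesssim N$, we can fix a constant $\varepsilon$ so that $\|f-\eta*f\|_2\le1/4$. Put $u=\eta*(f-R_0)$. On $B$ we have $|\partial^\nu u|\lesssim N^{|\nu|}L^{1/2}$ for $|\nu|\le r$. Also, $\eta*R_0$ is a sum of ridge functions on $B$ with the same directions as $R_0$.

Choose a smooth $\chi$ with $0\le\chi\le1$ and $|\partial^\nu\chi|\lesssim\delta^{-|\nu|}$ that equals $1$ on $K_\delta$ and $0$ on $B\setminus K_{3\delta}$. By (12),
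$$\|\chi u\|_{W^{r,p}(B)}\lesssim N^rL^{1/2-1/p}.\tag{17}$$

Now let $R\in\mathcal R_n$ be arbitrary. Take $\psi$ from Lemma 5 for the directions of $R$ and $R_0$ together. Both $\eta*f$ and $\psi$ lie within $1/4$ of the unit vector $f$ in $L^2(B)$. Hence, for large $n$,
$$\int_B(\chi u-R)\psi=\int_B(\eta*f)\psi-\int_B(1-\chi)u\psi\ge\frac7{16}-O(L^{1/2}/N)\ge\frac14 .$$
By Hölder's inequality and (12),
$$\|\psi\|_{L^{q'}(B)}\le|K_\delta|^{1/2-1/q}\|\psi\|_{L^2(B)}+O(1/N)\lesssim L^{1/q-1/2}.$$
Therefore $\|\chi u-R\|_{L^q(B)}\gtrsim L^{1/2-1/q}$ for every $R\in\mathcal R_n$. Dividing by (17) gives
$$\mathcal E_n\gtrsim n^{-r}(\log n)^{1/p-1/q}.\qquad∎$$
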